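\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Failure of competitive exclusion]{Failure of the competitive exclusion principle for a frequency-dependent multi-strain SIS epidemic model with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an SIS reaction-diffusion model with standard incidence in which several strains compete for one host population and the local reproduction number of each strain is constant in space. The competitive exclusion principle predicts that only the strain with the largest reproduction number survives. For two strains with mass action incidence this is known to hold for all diffusion rates. We show that it is false for standard incidence. On every bounded smooth domain, the rates can be chosen so that two strains with different reproduction numbers coexist on an orbitally stable time-periodic solution. With three or more strains, the strain with the largest reproduction number can even die out for an open set of initial data, which is impossible with two. Neither phenomenon is visible at the level of steady states: we prove that coexistence equilibria never exist. We also give an explicit condition on the recovery rates under which exclusion does hold for all diffusion rates.
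\end{abstract}

\maketitle

\section{Introduction}

We study the following frequency-dependent SIS (susceptible-infected-susceptible) system, in which $k\geq2$ strains of a pathogen compete for the same hosts:
\begin{equation}\label{SIS}
\begin{cases}
\displaystyle S_t=d_S\Delta S-\sum_{i=1}^k\Big(\beta_i(x)\frac{S}{S+I}-\gamma_i(x)\Big)I_i,&x\in\Omega,\ t>0,\\[3mm]
\displaystyle \partial_tI_i=d_i\Delta I_i+\Big(\beta_i(x)\frac{S}{S+I}-\gamma_i(x)\Big)I_i,&x\in\Omega,\ t>0,\\[3mm]
\displaystyle \frac{\partial S}{\partial\nu}=\frac{\partial I_i}{\partial\nu}=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
where $1\leq i\leq k$ and $I=I_1+\dots+I_k$. The habitat $\Omega$ is a bounded smooth domain of $\R^n$, $n\geq1$. The density of susceptible hosts is $S$, that of hosts carrying strain $i$ is $I_i$, and the constants $d_S,d_i>0$ are their diffusion rates. The transmission rate $\beta_i$ and the recovery rate $\gamma_i$ are positive and H\"older continuous on $\overline\Omega$. We take initial data with
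\begin{equation}\label{initial}
0\leq S(\cdot,0),\,I_i(\cdot,0)\in C(\overline\Omega),\qquad I_i(\cdot,0)\not\equiv0\quad(1\leq i\leq k).
\end{equation}
The reaction terms add up to zero, so that
\begin{equation}\label{mass}
\int_\Omega(S+I)\,dx=N
\end{equation}
does not depend on time.

The ratio $\beta_i(x)/\gamma_i(x)$ is the local reproduction number of strain $i$. Our standing hypothesis is that these ratios are constant:
\begin{equation}\label{H}
\beta_i(x)=\cR_i\gamma_i(x)\quad\mbox{on }\overline\Omega,\qquad 1\leq i\leq k.
\end{equation}
Then $\cR_i$ is the basic reproduction number of strain $i$ for every value of $d_i$, and the strains are ranked in the same way at every point of the habitat.

The model with one strain was introduced by Allen, Bolker, Lou and Nevai \cite{ABLN}. Under \eqref{H} its dynamics are simple: Peng and Liu \cite{PL} proved that the endemic equilibrium is globally stable for all diffusion rates, and Li, Peng and Xiang \cite{LPX} extended this to weak cross-diffusion. Time-periodic solutions of the one-strain model are the subject of the recent preprint \cite{LSZZ}; by \cite{PL}, they require a nonconstant ratio $\beta_1/\gamma_1$.

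For several strains in a well-mixed population, the competitive exclusion principle of Bremermann and Thieme \cite{BT} says that every strain which does not maximize the reproduction number dies out. Tuncer and Martcheva \cite{TM} showed that spatial heterogeneity can produce coexistence equilibria of \eqref{SIS}, when each strain is able to invade the equilibrium of the other. Hypothesis \eqref{H} excludes such mutual invasion, and the following question arises.

\smallskip
\noindent{\bf Question.} {\it Assume \eqref{H} and $\cR_1>\max\{1,\cR_2,\dots,\cR_k\}$. Does every solution of \eqref{SIS}--\eqref{mass} converge to the equilibrium}
\begin{equation}\label{E1}
\frac{N}{\cR_1|\Omega|}\,\big(1,\ \cR_1-1,\ 0,\dots,0\big)\,?
\end{equation}

If the standard incidence $\beta_iSI_i/(S+I)$ is replaced by the mass action incidence $\beta_iSI_i$, exclusion does hold for two strains with constant local reproduction numbers. This is due to Ackleh, Deng and Wu \cite{ADW}; for patchy habitats and further references see Doumat\`e, Issa and Salako \cite{DIS}. For \eqref{SIS} itself, Wu, Tuncer and Martcheva \cite{WTM} obtained an exclusion result for two strains when all the rates $\beta_i,\gamma_i$ are constant, and further results on the multi-strain model were given by Lou and Salako \cite{LS1,LS2}. To our knowledge, it has not been decided whether \eqref{H} alone is sufficient.

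The purpose of this paper is to show that it is not. On every domain $\Omega$ we construct smooth positive coefficients with $\cR_1>\cR_2>1$ for which the two strains coexist on an orbitally stable periodic solution; see Theorem \ref{thm-main}. Thus a strain that is inferior at every location persists for an open set of initial data. For $k\geq3$ the principle fails in a stronger sense: the two strains with the \emph{smallest} reproduction numbers can drive all the others to extinction; see Theorem \ref{thm-ext}. Three strains are needed for this, because the better of two strains never dies out (Proposition \ref{prop-two}).

The failure is of a purely dynamical nature. For any number of strains with distinct $\cR_i$ and any diffusion rates, every equilibrium is constant and carries at most one strain (Theorem \ref{thm-eq}). Moreover, the answer to the Question is affirmative if the recovery rates are comparable in an explicit sense, for instance if the strains share their recovery rate or their transmission rate (Theorem \ref{thm-excl}). Biologically, these results say that the reproduction numbers do not suffice to predict the outcome of the competition, even when they are the same everywhere. It also matters where each strain has a fast turnover and how quickly its carriers move.

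That self-sustained cycles can support coexistence is an idea of Armstrong and McGehee \cite{AM}. Our cycle is generated by a negative feedback which is delayed by diffusion, as in the thermostat model of Guidotti and Merino \cite{GM}. It involves both strains, since neither can oscillate on its own.

Section 2 contains the boundedness of solutions and an averaging lemma. Section 3 treats equilibria and the cases in which exclusion holds. In Section 4 we construct a stable cycle for a singular limit of \eqref{SIS}, and in Section 5 we transfer it to the two-strain model. Section 6 deals with three or more strains.

\section{Boundedness and an Averaging Lemma}

We write $\|\cdot\|$ for the supremum norm, and $\av f$, $\av f_A$ for the averages of $f$ over $\Omega$ and over a set $A$. A bar denotes the time average of a periodic function. All partial differential equations carry the homogeneous Neumann condition. Setting $K_i=\cR_i-1$, we have by \eqref{H}
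\begin{equation}\label{rate}
\beta_i\frac{S}{S+I}-\gamma_i=\gamma_i\,\frac{K_iS-I}{S+I}.
\end{equation}
We recall that there are $C,\lambda_0>0$ such that
\begin{equation}\label{heat}
\|e^{t\Delta}\varphi\|\leq Ce^{-\lambda_0t}\|\varphi\|\quad\mbox{for }t\geq0,\quad\mbox{whenever }\av\varphi=0.
\end{equation}

\begin{lemma}\label{lem-bdd}
Problem \eqref{SIS}--\eqref{initial} has a unique global classical solution. Its components are positive for $t>0$ and, for some $a\in(0,1)$, bounded in $C^{2+a,1+a/2}(\overline\Omega\times[t,t+1])$ uniformly in $t\geq1$.
\end{lemma}

\begin{proof}
Extended by zero at the origin, the reaction terms are quasi-positive and globally Lipschitz on the nonnegative cone. This gives a global nonnegative solution, which is positive by the strong maximum principle. As in \cite[Section 2]{LPX}, each $I_i$ solves a linear equation with a bounded coefficient and is bounded in $L^1(\Omega)$, so it is bounded in $L^\infty(\Omega)$ by \cite[Theorem 3.1]{Al}. Hence $S_t-d_S\Delta S$ is bounded, and so is $S$ by \eqref{mass} and \eqref{heat}. Parabolic $L^p$ and Schauder estimates give the rest.
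\end{proof}

A nonconstant periodic solution of a smooth differential equation in a Banach space is called \emph{linearly stable} if the derivative of its Poincar\'e map has spectral radius less than $1$. Equivalently, the monodromy operator has spectral radius less than $1$ on the quotient by the tangent line of the orbit. Such an orbit attracts nearby solutions exponentially, with asymptotic phase, and it persists as a linearly stable orbit under $C^1$-small perturbations of the vector field. We use the same term for \eqref{SIS}, in the phase space of continuous functions satisfying \eqref{mass}. There too it implies orbital exponential stability; see \cite[Chapter 8]{He}.

We need the following form of the classical averaging principle.

\begin{lemma}\label{lem-av}
Consider a smooth system
$$\xi'=\eta f(\xi,X,\eta),\qquad X'=g(\xi,X,\eta)$$
in a product of Banach spaces. Suppose that for $\eta=0$ and $\xi$ near $\xi_0$ the second equation has a linearly stable periodic solution $X_\xi$ depending smoothly on $\xi$, and put $\bar f(\xi)=\overline{f(\xi,X_\xi,0)}$. If $\bar f(\xi_0)=0$ and the spectrum of $D\bar f(\xi_0)$ lies in the open left half-plane, then for small $\eta>0$ the system has a linearly stable periodic orbit, which tends to $(\xi_0,X_{\xi_0})$ as $\eta\to0$.
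\end{lemma}

\begin{proof}
Take a section in the variable $X$ transversal to $X_{\xi_0}$, and let $T$ be the period of $X_{\xi_0}$. The Poincar\'e map has the form $(\xi+\eta\mathcal F,\mathcal G)$, with $\mathcal F$ and $\mathcal G$ smooth in $(\xi,X,\eta)$. At the unperturbed orbit $\mathcal G_X$ has spectral radius less than $1$, and
$$\mathcal F_\xi+\mathcal F_X(1-\mathcal G_X)^{-1}\mathcal G_\xi=TD\bar f(\xi_0).$$
So the implicit function theorem solves $\mathcal F=0$, $\mathcal G=X$ for small $\eta$. At this fixed point $(\lambda-\mathcal G_X)^{-1}$ is uniformly bounded for $|\lambda|\geq1$. Such a $\lambda$ lies outside the spectrum of the derivative of the Poincar\'e map if
$$\lambda-1-\eta\big[\mathcal F_\xi+\mathcal F_X(\lambda-\mathcal G_X)^{-1}\mathcal G_\xi\big]$$
is invertible. This is clear when $|\lambda-1|\geq C\eta$ with $C$ large. Otherwise $\lambda=1+\eta\omega$, where $|\omega|\leq C$ and $\operatorname{Re}\omega\geq-C^2\eta/2$. The operator then equals $\eta(\omega-TD\bar f(\xi_0)+o(1))$, which is invertible for small $\eta>0$.
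\end{proof}

\section{Equilibria and Conditions for Exclusion}

The steady states of \eqref{SIS} have a first integral, which was used for one strain in \cite{ABLN} and \cite[Section 4]{LPX}. With several strains it no longer yields a scalar equation, but under \eqref{H} it still determines all equilibria.

\begin{theorem}\label{thm-eq}
If $\cR_1,\dots,\cR_k$ are distinct, then every nonnegative equilibrium of \eqref{SIS} is constant, and at most one of $I_1,\dots,I_k$ is nonzero.
\end{theorem}

\begin{proof}
The case $I\equiv0$ is trivial. Otherwise we discard the strains that vanish identically. By the maximum principle, $S$ and the remaining $I_i$ are positive on $\overline\Omega$. With $h=S/I$, formula \eqref{rate} gives
\begin{equation}\label{eq-Ii}
-d_i\Delta I_i=\gamma_i\frac{K_ih-1}{1+h}I_i,
\end{equation}
and an integration shows that $K_i>0$. The function
$$d_SS+\sum_id_iI_i=\sum_i(d_Sh+d_i)I_i$$
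is harmonic, hence constant. Multiplying its gradient by $\nabla h$ and integrating, we get
$$d_S\int_\Omega I|\nabla h|^2+\sum_i\int_\Omega\nabla H_i(h)\cdot\nabla I_i=0,\qquad H_i(h):=\int_{1/K_i}^h(d_Ss+d_i)\,ds.$$
By \eqref{eq-Ii}, the $i$-th term of the sum equals
$$\frac1{d_i}\int_\Omega\gamma_i\frac{H_i(h)(K_ih-1)}{1+h}I_i.$$
This is positive unless $K_ih\equiv1$. Hence $K_ih\equiv1$ for every remaining strain. There is therefore only one such strain, and $I_i$ and $S=hI_i$ are constant by \eqref{eq-Ii}.
\end{proof}

The next result uses a logarithmic Lyapunov functional. For one strain it is, by \eqref{mass}, equivalent to the functional in \cite[Section 3]{LPX}.

\begin{theorem}\label{thm-excl}
Let $\cR_1>\max\{1,\cR_2,\dots,\cR_k\}$, and suppose that
\begin{equation}\label{comp}
\Bigg(\sqrt{\frac{\gamma_1(x)}{\gamma_i(x)}}-1\Bigg)^2<\frac{\cR_1-\cR_i}{\cR_1-1}\qquad\mbox{for }x\in\overline\Omega,\ 2\leq i\leq k.
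\end{equation}
Then, for all diffusion rates, every solution of \eqref{SIS}--\eqref{mass} converges uniformly to \eqref{E1}. Condition \eqref{comp} holds if $\gamma_i\equiv\gamma_1$ or $\beta_i\equiv\beta_1$ for each $i$.
\end{theorem}

\begin{proof}
Let $V=\int_\Omega(\ln S+K_1\ln I_1)$ and $u=I/S$. By \eqref{rate},
$$V'=\int_\Omega\Big(d_S\frac{|\nabla S|^2}{S^2}+K_1d_1\frac{|\nabla I_1|^2}{I_1^2}\Big)+\int_\Omega\frac1{1+u}\sum_{i=1}^k\frac{I_i}{I}\,p_i,$$
where
\begin{align*}
p_i&=\gamma_1K_1(K_1-u)-\gamma_iu(K_i-u)\\
&=(\sqrt{\gamma_i}\,u-\sqrt{\gamma_1}K_1)^2+\gamma_iu\Big[K_1-K_i-K_1\big(\sqrt{\gamma_1/\gamma_i}-1\big)^2\Big].
\end{align*}
Thus $p_1=\gamma_1(u-K_1)^2$, and \eqref{comp} gives $p_i\geq cu$ for $i\geq2$, with $c>0$. So $V$ is nondecreasing, and it is bounded above by Lemma \ref{lem-bdd}. It follows that $|\nabla S|^2+|\nabla I_1|^2$ is integrable over $\Omega\times(1,\infty)$, and by the same lemma it tends to zero uniformly.

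Jensen's inequality and $V(t)\geq V(1)$ bound $\av S$ and $\av{I_1}$ away from zero. Hence $S$ and $I_1$ have a positive lower bound for large $t$. Then $(u-K_1)^2+\sum_{i\geq2}I_i$ is also integrable and tends to zero uniformly. In view of \eqref{mass}, this is the asserted convergence.

Finally, \eqref{comp} is obvious if $\gamma_i\equiv\gamma_1$. If $\beta_i\equiv\beta_1$, its left side is $(1-\sqrt{\cR_i/\cR_1})^2<1-\cR_i/\cR_1$, which is smaller than its right side.
\end{proof}

Without \eqref{comp}, a part of the principle survives when there are only two strains.

\begin{proposition}\label{prop-two}
If $k=2$ and $\cR_1>\max\{1,\cR_2\}$, then every solution of \eqref{SIS}--\eqref{initial} satisfies $\limsup_{t\to\infty}\|I_1(\cdot,t)\|>0$.
\end{proposition}

\begin{proof}
Suppose that $\|I_1\|\to0$. We have
$$\frac d{dt}\int_\Omega\ln I_1\geq g(t):=\int_\Omega\gamma_1\frac{K_1S-I}{S+I},$$
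so it suffices to show that $\int_1^tg\to+\infty$. If $K_2\leq0$, then $\partial_tI_2\leq d_2\Delta I_2-cI_2^2$. Hence $I_2\to0$ and $S\to N/|\Omega|$ uniformly, and $g$ has a positive limit.

If $K_2>0$, then $\frac12\frac d{dt}\int_\Omega(K_2S^2+I_2^2)=-\mathcal D+O(\|I_1\|)$, where
$$\mathcal D=\int_\Omega\Big(K_2d_S|\nabla S|^2+d_2|\nabla I_2|^2+\gamma_2\frac{I_2(K_2S-I_2)^2}{S+I}\Big).$$
Therefore $\int_1^t\mathcal D=o(t)$. If $t_j\to\infty$ and $\mathcal D(t_j)\to0$, then along a subsequence $(S,I_2)(t_j)$ converges in $C^1(\overline\Omega)$ to constants with sum $N/|\Omega|$ and with $I_2\in\{0,K_2S\}$. Hence
$$\liminf_{j\to\infty} g(t_j)\geq\frac{K_1-K_2}{1+K_2}\int_\Omega\gamma_1>0.$$
Since $g$ is bounded, there are $c,C>0$ such that $g\geq c-C\mathcal D$ for large $t$. Thus $\int_1^tg\to+\infty$ in this case as well.
\end{proof}

\section{A Stable Cycle of a Limiting System}

Suppose that $k=2$, that both reproduction numbers are close to $1$, and that $d_S\ll d_2\ll d_1$. We shall see in Section 5 that, in a suitable scaling, \eqref{SIS} reduces to
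\begin{equation}\label{L}
z'=\av{F_1},\qquad q_t=-F_1-F_2,\qquad -D\Delta y=F_2+\av{F_1},
\end{equation}
where
\begin{equation}\label{LF}
F_1=a_1(\delta+q-y),\quad F_2=a_2(q-y),\qquad a_1=zb_1(x),\quad a_2=(1-z)b_2(x).
\end{equation}
Here $z(t)\in(0,1)$ is the share of strain $1$ among the infected hosts, while $q(x,t)$ and $y(x,t)$ are the deviations of $S$ and $I$ from constants. The constant $D>0$ is the scaled diffusion rate of strain $2$, and $\delta>0$ is the advantage of strain $1$. The scaled recovery rates $b_1,b_2\in L^\infty(\Omega)$ are nonnegative, with $b_2\not\equiv0$.

Let $G_z=(-D\Delta+a_2)^{-1}:L^\infty(\Omega)\to C(\overline\Omega)$. This operator is positive, depends smoothly on $z$, and maps weak$^*$ convergent sequences to uniformly convergent ones. The first and third equations in \eqref{L} are equivalent to
\begin{equation}\label{solve}
y=G_z(a_2q+z'),\qquad z'=\frac{\av{a_1(\delta+q-G_z(a_2q))}}{1+\av{a_1G_z1}}.
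\end{equation}
So \eqref{L}--\eqref{LF} is a smooth ordinary differential equation for $(z,q)$. It conserves $\av q$, and it is unchanged when the same constant is added to $q$ and $y$. We consider it for $q$ in the space $L_0^\infty(\Omega)$ of bounded functions with zero mean, and we put $J=[\frac14,\frac34]$.

We shall concentrate $b_1$ mainly on a thin shell $A_0$, and $b_2$ on three shells $A_1,A_2,A_3$ that surround $A_0$. An increase of $z$ raises $y$ in the bulk of $\Omega$. This signal slows the growth of $z$ only after it has crossed the three shells, and the delay causes an oscillation. Along the oscillation, strain $1$ suffers a net loss on the three shells that balances its advantage. We first analyze the finite-dimensional system behind this picture. Let
$$L=\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix},\qquad e_3=\begin{pmatrix}0\\0\\1\end{pmatrix}.$$

\begin{lemma}\label{lem-hopf}
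The system
\begin{equation}\label{core}
z'=-24zP_1,\qquad P'=-LP+z'e_3,\qquad P\in\R^3,
\end{equation}
conserves $M=z-P_1-P_2-P_3$. For $M$ slightly larger than $\frac12$, its restriction to the level set of $M$ has a linearly stable periodic orbit, on which $z$ is nonconstant and $\overline z=M$. This orbit depends smoothly on $M$ and shrinks to the point $(\frac12,0)$ as $M\downarrow\frac12$.
\end{lemma}

\begin{proof}
The columns of $L$ sum to zero, so $M$ is conserved. A direct computation gives $P_1''+4P_1'+3P_1=P_1+P_2+P_3=z-M$. With $z=Me^\xi$ we have $\xi'=-24P_1$, and the system on the level set is equivalent to
\begin{equation}\label{third}
\xi'''+4\xi''+3\xi'+24M(e^\xi-1)=0.
\end{equation}
At $M=\frac12$ the characteristic polynomial is $p(\lambda)=(\lambda+4)(\lambda^2+3)$. We have
$$p(0)=12,\qquad p'(i\sqrt3)=-6+8\sqrt3\,i,\qquad p(2i\sqrt3)=-18(2+\sqrt3\,i).$$
The root $i\sqrt3$ moves with $M$ according to
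$$\operatorname{Re}\frac{d\lambda}{dM}=\operatorname{Re}\frac{-24}{p'(i\sqrt3)}=\frac{12}{19}>0.$$
At $M=\frac12$ the equation reads $p(d/dt)\xi=-6\xi^2-2\xi^3+O(\xi^4)$. On the center manifold write
$$\xi=2\operatorname{Re}(w+h_2w^2)+h_0|w|^2+\cdots,\qquad w'=i\sqrt3\,w+c_1|w|^2w+\cdots.$$
The quadratic terms give $h_0=-12/p(0)=-1$ and $h_2=-6/p(2i\sqrt3)=(2-\sqrt3\,i)/21$. The resonant cubic terms give
$$c_1=\frac{-12(h_0+h_2)-6}{p'(i\sqrt3)}=\frac{34+4\sqrt3\,i}{7(-6+8\sqrt3\,i)},\qquad\operatorname{Re}c_1=-\frac9{133}<0.$$
The Hopf bifurcation is therefore supercritical \cite[Chapters 3 and 5]{Ku}. As the third root is $-4$, the bifurcating orbits are linearly stable. Averaging \eqref{third} over a period gives $\overline z=M$.
\end{proof}

Next we break the conservation of $M$ in such a way that one of these cycles is selected. Let $(w_1,w_2,w_3)=(2,1,1)$. For positive parameters $m,\tau,\eta,\delta_0$, consider the following system for $z$, $Q_0$, $Q=(Q_1,Q_2,Q_3)$ and $Y\in\R^3$:
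\begin{equation}\label{net}
z'=\sum_{j=0}^3\ell_j,\qquad mQ_0'=-\ell_0,\qquad Q_j'=-\ell_j-f_j,\qquad LY=f+z'e_3.
\end{equation}
Here $Y_0=Y_1$ and, for $j=1,2,3$,
\begin{equation}\label{netF}
\begin{gathered}
\ell_0=24z(\delta_0+Q_0-Y_0),\qquad \ell_j=\eta w_jz(\delta_0+Q_j-Y_j),\\
f_j=\frac{1-z}{\tau}(Q_j-Y_j).
\end{gathered}
\end{equation}
The matrix $(L+\frac{1-z}\tau)^{-1}$ has positive entries. Hence, as in \eqref{solve}, the first and last equations of \eqref{net} determine $Y$ and $z'$ uniquely. The last equation implies $f_1+f_2+f_3=-z'$. So $mQ_0+Q_1+Q_2+Q_3$ is conserved, and we set it equal to zero.

\begin{lemma}\label{lem-net}
There exist $m,\delta_0>0$, $\eta\in(0,1]$ and $\tau\in(0,\frac1{200}]$ such that \eqref{net} has a linearly stable periodic orbit on which $z$ is nonconstant, $\frac14<z<\frac34$, and $\overline{\delta_0+Q_1-Y_1}<0$.
\end{lemma}

\begin{proof}
Put $\mu=1/m$, $\delta_0=\tau\rho$, $P_j=Q_j-Q_0-\delta_0$ and $X_j=Y_j-Q_0-\delta_0$. Then $(z,P)$ are coordinates on the phase space, and \eqref{net} becomes
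\begin{gather*}
X=P-\frac{\tau f}{1-z},\qquad f=LX-z'e_3,\qquad z'=\sum_{j=0}^3\ell_j,\qquad P_j'=-f_j-\ell_j+\mu\ell_0,\\
\ell_0=-24zX_1,\qquad\ell_j=\eta\tau w_jz\Big(\rho+\frac{f_j}{1-z}\Big)\quad(j=1,2,3).
\end{gather*}
At $\tau=0$ the linear equations for $(X,z',f)$ are triangular and uniquely solvable. The vector field thus extends smoothly to $(\tau,\mu,\eta)=0$, where it is \eqref{core}. For $M=(1+3\mu)z-P_1-P_2-P_3$, the identity $f_1+f_2+f_3=-z'$ gives
$$M'=\eta\tau(1+3\mu)\Psi,\qquad\Psi=z\Big(4\rho+\frac{f_1-z'}{1-z}\Big).$$

On the cycles of Lemma \ref{lem-hopf} we have $f_1=-P_1'$. Time derivatives have zero mean, so $\overline\Psi=4\rho M-\Phi(M)$, where an integration by parts yields
$$\Phi(M):=\overline{\Big(\frac{P_1'}{1-z}\Big)}=24\,\overline{\Big(\frac{zP_1^2}{(1-z)^2}\Big)}>0.$$
Since $\Phi(M)/M\to0$ as $M\downarrow\frac12$, there are points $M_0>\frac12$, arbitrarily close to $\frac12$, at which $(\Phi/M)'>0$. Fix one whose cycle satisfies $\frac14<z<\frac34$, and set $\rho=\Phi(M_0)/(4M_0)>0$. Then $\overline\Psi$ vanishes at $M_0$ with a negative derivative. Moreover, on this cycle,
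\begin{equation}\label{neg}
\overline{\rho+f_1/(1-z)}=\rho-\Phi(M_0)=\rho(1-4M_0)<0.
\end{equation}

For $\eta=0$ and small $\tau,\mu$, the quantity $M$ is still conserved, and the cycles with $M$ near $M_0$ persist and depend smoothly on $(M,\tau,\mu)$. Hence $\overline\Psi$ retains a zero near $M_0$ with a negative derivative. Fix such $\tau,\mu>0$ and apply Lemma \ref{lem-av}, with slow variable $M$ and fast variables $(z,P_1,P_2)$. This gives the required orbit for small $\eta>0$. The last assertion follows from \eqref{neg} by continuity, because $\delta_0+Q_1-Y_1=\tau(\rho+f_1/(1-z))$.
\end{proof}

We now realize this cycle in an arbitrary domain.

\begin{proposition}\label{prop-L}
There exist $D,\delta>0$, nonnegative $b_1,b_2\in L^\infty(\Omega)$ with $b_2\not\equiv0$ and $\operatorname{ess\,inf}(b_1+b_2)>0$, and an open set $A_1\subset\Omega$, such that \eqref{L}--\eqref{LF} has a linearly stable periodic solution $(z^*,q^*)$ in $\R\times L_0^\infty(\Omega)$ and the following hold, with $y^*$ given by \eqref{solve}.
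\begin{itemize}
\item[{\rm(a)}] $z^*$ is nonconstant and $\frac14<z^*<\frac34$;
\item[{\rm(b)}] $\overline{\av{\delta+q^*-y^*}_{A_1}}<0$;
\item[{\rm(c)}] the function $\phi=(-D\Delta+b_2/4)^{-1}1$ satisfies $\av{b_1\phi}<1$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $m,\tau,\eta,\delta_0$ as in Lemma \ref{lem-net}. Let $B_R$ be a small ball with closure in $\Omega$, let $B_r$ denote the concentric balls, and put $\vartheta=|B_R|/|\Omega|$. Define
$$s(r)=\frac1\Lambda\int_{R/2}^r\frac{dr'}{|\partial B_{r'}|},$$
where $\Lambda$ is chosen so that $s(R)=4$. (If $n=1$, then $|\partial B_r|=2$ and spherical means are even parts.) For $j=0,1,2,3$ let $A_j$ be the open spherical shell with inner boundary $\{s=j\}$ and volume
$$|A_0|=m\sigma|\Omega|,\qquad|A_1|=|A_2|=|A_3|=\sigma|\Omega|,$$
where $\sigma>0$ is so small that $|s-j|\leq\vartheta$ on $A_j$. Let $A=\bigcup_jA_j$ and $E=\Omega\setminus A$. With a parameter $\theta\geq0$, we set $D=\sigma|\Omega|\Lambda$, $\delta=\delta_0/\sigma$ and
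$$b_1=\frac{24}m1_{A_0}+\eta\sum_{j=1}^3w_j1_{A_j},\qquad b_2=\frac1\tau\sum_{j=1}^31_{A_j}+\theta1_E.$$
In the first three steps we take $\theta=0$. Then $q|_E$ plays no role, and we work in $\R\times L_0^\infty(A)$.

\smallskip
\emph{Step 1: spherical means.} Denote spherical means by $q^\circ$ and $y^\circ$. Integrating the equation for $y$ over $B_r$ gives
\begin{equation}\label{flux}
\frac{d(\sigma y^\circ)}{ds}=-\frac1{|\Omega|}\int_{B_r}(F_2+z').
\end{equation}
Parametrize the spheres in $A_j$ by the fraction $\varsigma\in(0,1)$ of the volume of $A_j$ that they enclose. Let $Q_j(\varsigma)$, $Y_j(\varsigma)$, $s_j(\varsigma)$ be the values of $\sigma q^\circ$, $\sigma y^\circ$, $s$ on them, and define $\ell_j(\varsigma)$, $f_j(\varsigma)$ by \eqref{netF}. Since $b_1$ and $b_2$ are radial, the equations for $Q_0,\dots,Q_3$ in \eqref{net} hold for each $\varsigma$. Furthermore, \eqref{L} and \eqref{flux} give
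\begin{equation}\label{alg}
\begin{gathered}
z'=\sum_{j=0}^3\int_0^1\ell_j,\qquad z'=-\sum_{j=1}^3\int_0^1f_j,\\
Y_j(\varsigma)=c-\sum_{i=1}^3\int_0^1\big(s_j(\varsigma)-s_i(\varsigma')\big)_+f_i(\varsigma')\,d\varsigma'-\pi_j(\varsigma)z'
\end{gathered}
\end{equation}
for $0\leq j\leq3$, where $c=\sigma y^\circ(R/2)$ and $\pi_j=|\Omega|^{-1}\int_0^{s_j}|B_r|\,ds\in[0,4\vartheta]$.

For given $(z,Q_0,\dots,Q_3)$, \eqref{alg} is a linear system for $(Y_0,\dots,Y_3,c,z')$ in $L^\infty(0,1)^4\times\R^2$. As $\vartheta\to0$ it converges in operator norm, together with its $z$-derivative and uniformly for $z\in J$, to the system with $s_j\equiv j$ and $\pi_j\equiv0$. In the limit the $Y_j$ are constants, and \eqref{alg} says precisely that $Y_0=Y_1=c$ and that the first and last equations of \eqref{net} hold for the means $\int_0^1Q_j$. The limiting operator is therefore injective. It is a finite rank perturbation of the identity, hence invertible.

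It follows that for small $\vartheta$ the pair $(z,q^\circ)$ determines $z'$ and $y^\circ|_A$. So $(z,Q_0,\dots,Q_3)$ satisfies a closed differential equation, in a Banach space that does not depend on $\vartheta$, and the vector field converges in $C^1$ on bounded sets with $z\in J$. In the limit, the means $\int_0^1Q_j$ solve \eqref{net}. The differences $Q_j-\int_0^1Q_j$ decay at the rates $24z/m$ for $j=0$ and $\eta w_jz+(1-z)/\tau$ for $j\geq1$. The orbit of Lemma \ref{lem-net} is thus linearly stable in the whole space, and it persists for small $\vartheta$, with properties (a) and (b). We fix such a $\vartheta\leq\frac1{200}$.

\smallskip
\emph{Step 2: the nonradial part.} Let $q^\perp=q-q^\circ$ on $A$. By Step 1 and \eqref{solve}, $G_z(a_2q^\perp)$ has zero spherical means on $A$, and
\begin{equation}\label{perp}
q^\perp_t=(a_1+a_2)\big(G_z(a_2q^\perp)-q^\perp\big)+g(z,q^\circ)
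\end{equation}
with a smooth map $g$. The Neumann heat kernel has a positive lower bound for $t\geq1$. Hence there is $c_0>0$ such that $G_z\varphi\geq(-D\Delta+\|b_2\|)^{-1}\varphi\geq c_0\int_\Omega\varphi$ for all $\varphi\geq0$. Since $G_za_2=1$ and $\int_\Omega a_2q^\perp=0$, we obtain for $\|q^\perp\|\leq1$
$$1\pm G_z(a_2q^\perp)=G_z\big(a_2(1\pm q^\perp)\big)\geq c_0\int_\Omega a_2.$$
So $q^\perp\mapsto G_z(a_2q^\perp)$ is a strict contraction in the supremum norm, uniformly for $z\in J$. As $a_1+a_2$ has a positive lower bound on $A$, the homogeneous part of \eqref{perp} is exponentially stable. Along the orbit of Step 1, equation \eqref{perp} therefore has a unique periodic solution. The resulting orbit is linearly stable in $\R\times L_0^\infty(A)$, because the derivative of its Poincar\'e map is block triangular.

\smallskip
\emph{Step 3: property {\rm(c)}.} Integrating the equation for $\phi$ gives $\sigma\sum_{j=1}^3\av\phi_{A_j}=4\tau$. From $-D\Delta\phi\leq1$ we get $d(\sigma\phi^\circ)/ds\geq-\vartheta$, as in \eqref{flux}. Hence $\sigma\av\phi_{A_0}\leq\sigma\av\phi_{A_1}+2\vartheta\leq4\tau+2\vartheta$, and
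$$\av{b_1\phi}\leq24(4\tau+2\vartheta)+8\eta\tau<1.$$

\smallskip
\emph{Step 4: the set $E$.} On $L_0^\infty(\Omega)$ use the coordinates $\xi=q|_E$ and $\hat q=q|_A-\av q_A$, so that $\av q_A=-|A|^{-1}\int_E\xi$. The vector field is smooth in $\theta$ near $0$, and
$$\xi_t=\theta(1-z)(y-\xi).$$
For $\theta=0$ the equation for $(z,\hat q)$ does not involve $\xi$ and has the orbit of Step 2. Along this orbit $y=\hat y+\av q_A$, where $\hat y$ does not depend on $\xi$. The averaged slow field is
$$\overline{(1-z)\hat y}\,\big|_E-\overline{(1-z)}\,\Big(\xi+\frac1{|A|}\int_E\xi\Big).$$
It is affine in $\xi$, and the spectrum of its linear part consists of two negative numbers. In particular it has a zero. Lemma \ref{lem-av} now gives a linearly stable periodic orbit for small $\theta>0$. Properties (a)--(c) persist by continuity, and $b_1+b_2$ has a positive lower bound.
\end{proof}

\section{Periodic Coexistence of Two Strains}

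Let $k=2$, and fix the objects of Proposition \ref{prop-L}. By mollification, choose uniformly bounded positive functions $b_i^\ep\in C^\infty(\overline\Omega)$ and a constant $\alpha>0$ such that $b_1^\ep+b_2^\ep\geq4\alpha$ and $b_i^\ep\to b_i$ a.e.\ as $\ep\to0$. In \eqref{SIS} and \eqref{H} we take
\begin{equation}\label{par}
\begin{gathered}
d_S=\ep,\qquad d_1=\ep^{-2},\qquad d_2=D\ep^{-1},\qquad\gamma_i=\ep^{-2}b_i^\ep,\\
\cR_1=1+\ep+\delta\ep^2,\qquad\cR_2=1+\ep.
\end{gathered}
\end{equation}
Positive multiples of solutions of \eqref{SIS} are solutions, so we may assume that $N=(1+\ep)|\Omega|$. The substitution
$$S=1+\ep q,\qquad I_1=\ep(z+\ep^2v),\qquad I_2=\ep(1-z+\ep y)$$
identifies the phase space with
$$\mathcal X_\ep=\big\{U=(z,v,y,q)\in\R\times C(\overline\Omega)^3:\ \av v=\av{q+\ep y}=0\big\},$$
normed by $\|U\|=|z|+\|v\|+\|y\|+\|q\|$. It transforms \eqref{SIS} into
\begin{equation}\label{full}
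\begin{aligned}
z'&=\av{F_1},&\qquad\ep^2v_t&=\Delta v+F_1-\av{F_1},\\
\ep y_t&=D\Delta y+F_2+\av{F_1},&q_t&=\ep\Delta q-F_1-F_2,
\end{aligned}
\end{equation}
where, by \eqref{rate},
\begin{equation}\label{fullF}
\begin{aligned}
F_1&=b_1^\ep(z+\ep^2v)\frac{\delta+q-y+\ep(\delta q-v)}{1+\ep(1+q+\ep y+\ep^2v)},\\
F_2&=b_2^\ep(1-z+\ep y)\frac{q-y-\ep v}{1+\ep(1+q+\ep y+\ep^2v)}.
\end{aligned}
\end{equation}

To treat this system and its linearization at the same time, we consider \eqref{full} with
\begin{equation}\label{linF}
F_i=a_i^\ep(q-y)+g_i,\qquad a_1^\ep=Z(t)b_1^\ep,\quad a_2^\ep=(1-Z(t))b_2^\ep,
\end{equation}
where $Z(t)\in J$ and $g_i(x,t)$ are given continuous functions. Note that $a_1^\ep+a_2^\ep\geq\alpha$. On bounded sets, \eqref{fullF} has the form \eqref{linF} with $Z=z$, $g_1=\delta a_1^\ep+O(\ep)$ and $g_2=O(\ep)$.

\begin{lemma}\label{lem-est}
There is $C_0\geq1$ such that, for all small $\ep$, every solution of \eqref{full}, \eqref{linF} with $\|g_1\|+\|g_2\|\leq\Gamma$ on $[0,t]$ satisfies
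\begin{align}
\|U(t)\|&\leq C_0e^{C_0t}\big(\|U(0)\|+\Gamma\big),\label{est1}\\
\|q(t)\|+\|v(t)\|&\leq C_0e^{-\alpha t}\|U(0)\|+C_0\Big(\sup_{[0,t]}\|y\|+\Gamma\Big).\label{est2}
\end{align}
\end{lemma}

\begin{proof}
The comparison principle gives $\|q(t)\|\leq e^{-\alpha t}\|q(0)\|+\sup_{[0,t]}\|y\|+\Gamma/\alpha$. By \eqref{heat},
$$\|v(t)\|\leq Ce^{-\lambda_0t/\ep^2}\|v(0)\|+\frac C{\ep^2}\int_0^te^{-\lambda_0(t-s)/\ep^2}\|F_1(s)\|\,ds.$$
These two bounds imply \eqref{est2} as soon as $\lambda_0/\ep^2\geq2\alpha$.

Since $b_2^\ep\to b_2$ in $L^p(\Omega)$ for $n<p<\infty$, the functions $\phi^\ep=(-D\Delta+b_2^\ep/4)^{-1}1$ converge uniformly to $\phi$. By Proposition \ref{prop-L}(c), $\av{a_1^\ep\phi^\ep}\leq\frac34$ for small $\ep$. Let $\mathcal Q(t)$ and $\mathcal M(t)$ be the suprema of $\|q\|$ and $|\av{a_1^\ep y}|$ over $[0,t]$. On this interval
$$|\ep y_t-D\Delta y+a_2^\ep y|\leq\mathcal M+C(\mathcal Q+\Gamma).$$
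As $a_2^\ep\geq b_2^\ep/4$, comparison gives $|y|\leq\|y(0)\|+(\mathcal M+C(\mathcal Q+\Gamma))\phi^\ep$. Therefore $\mathcal M\leq\frac34\mathcal M+C(\|y(0)\|+\mathcal Q+\Gamma)$, and consequently
$$\|y(t)\|+\|F_1(t)\|+\|F_2(t)\|\leq C\big(\|y(0)\|+\mathcal Q(t)+\Gamma\big).$$
Since $\mathcal Q(t)\leq\|q(0)\|+\int_0^t\|F_1+F_2\|$, Gronwall's inequality yields \eqref{est1}.
\end{proof}

For a bounded family, we write $f^\ep\rightharpoonup f$ on a time interval if $\int_\Omega f^\ep\varphi\to\int_\Omega f\varphi$ uniformly on that interval for every $\varphi\in L^1(\Omega)$. Limits as $\ep\to0$ are taken along sequences.

\begin{lemma}\label{lem-lim}
Let $U^\ep$ solve \eqref{full}, \eqref{linF} on $[0,t_0]$ with data $Z^\ep$, $g_i^\ep$. Suppose that $U^\ep$ and $g_i^\ep$ are uniformly bounded, $Z^\ep\to Z$ uniformly, and $g_i^\ep\rightharpoonup g_i$. Then, along a subsequence, $z^\ep\to z$ uniformly and $q^\ep\rightharpoonup q$ on $[0,t_0]$. Moreover, $y^\ep\to y$ and $(z^\ep)'\to z'$ uniformly for $x\in\overline\Omega$ and $t$ in compact subsets of $(0,t_0]$. The limit solves \eqref{L} with $F_i=a_i(q-y)+g_i$, where $a_1=Zb_1$ and $a_2=(1-Z)b_2$.
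\end{lemma}

\begin{proof}
The functions $z^\ep$ and $\int_\Omega q^\ep\varphi$, for $\varphi\in C_c^\infty(\Omega)$, are Lipschitz uniformly in $\ep$. The Arzel\`a--Ascoli theorem and a density argument give $z$ and $q$. Let $y(t)$ be the unique solution of the third equation in \eqref{L} with the data $Z(t)$, $q(t)$, $g_i(t)$; compare \eqref{solve}. These data are weak$^*$ continuous in $t$, so $y\in C(\overline\Omega\times[0,t_0])$.

Let $t^\ep\in[0,t_0]$ tend to $t>0$. The functions $y^\ep(\cdot,t^\ep+\ep s)$, $s\leq0$, are bounded and solve a heat equation with diffusion rate $D$ and a bounded right side. By parabolic $L^p$ estimates, a subsequence converges locally uniformly on $\overline\Omega\times(-\infty,0]$. Write the limit as $y(t)+w$. Then $w$ is a bounded strong solution of
$$w_s=D\Delta w-a_2w-\av{a_1w},\qquad s\leq0,$$
with $a_1,a_2$ frozen at time $t$. Let $\mathcal M=\sup_{s\leq0}|\av{a_1w}|$. The semigroup generated by $D\Delta-a_2$ is positive and decays exponentially, so $|w|\leq\mathcal MG_{Z(t)}1\leq\mathcal M\phi$. Thus $\mathcal M\leq\frac34\mathcal M$, and $w=0$.

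We conclude that $\|y^\ep(t^\ep)-y(t)\|\to0$, which is the asserted convergence of $y^\ep$. It follows that $F_i^\ep\rightharpoonup F_i$ on compact subsets of $(0,t_0]$, and we can pass to the limit in the equations for $z^\ep$ and $q^\ep$.
\end{proof}

The limit $q$ is Lipschitz in $t$ with values in $L^\infty(\Omega)$. In the applications below the $g_i$ are then norm continuous, so the limit is a $C^1$ solution of \eqref{L}--\eqref{LF} or of its linearization.

Because $q^\ep$ converges only weakly, we need to know that the cycle of Section 4 attracts a weak neighborhood. Let $T$ be its period. Shift time so that $(z^*)'(0)>0$, put $z_0=z^*(0)$, and fix $h\in(0,1)$ such that $(z^*)'>0$ on $[-2h,2h]$. Define
\begin{gather*}
\Gamma_0=1+\delta\sup_\ep\|b_1^\ep\|,\qquad C_1=1+\max_t\|y^*\|,\\
C_2=1+\max_t\|q^*\|+C_0(C_1+\Gamma_0).
\end{gather*}
The norm $|q|_w=\|(1-\Delta)^{-1}q\|$ induces the weak$^*$ topology on bounded subsets of $L^\infty(\Omega)$. Let
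$$\mathcal B_r=\{q\in L_0^\infty(\Omega):\ \|q\|\leq C_2,\ |q-q^*(0)|_w\leq r\}.$$

\begin{lemma}\label{lem-weak}
There are $r,c,C>0$ such that every solution of \eqref{L}--\eqref{LF} starting in $\{z_0\}\times\mathcal B_r$ exists for all $t\geq0$ and has the following properties: $z$ stays in a fixed compact subset of $(\frac14,\frac34)$, $\|y\|\leq C_1-\frac12$, and there is $t_*\in[-\frac h2,\frac h2]$ with
$$|z(t)-z^*(t+t_*)|+\|q(t)-q^*(t+t_*)\|\leq Ce^{-ct}.$$
\end{lemma}

\begin{proof}
By linear stability, these properties hold for solutions starting within a small norm distance $r_0$ of $(z^*,q^*)(0)$. Let $t_1$ be a multiple of $T$ with $2C_2e^{-\alpha t_1}<r_0$.

Consider solutions $(z_j,q_j)$ starting in $\{z_0\}\times\mathcal B_{1/j}$. The vector field grows at most linearly in $q$. So, as long as $z_j\in J$, these solutions are bounded and Lipschitz on $[0,t_1]$ uniformly in $j$. By \eqref{solve} and the weak$^*$ continuity of $G_z$, every limit is a solution with initial value $(z^*,q^*)(0)$. By uniqueness, $z_j$ stays in $J$ for large $j$, and $z_j\to z^*$, $y_j\to y^*$ uniformly on $[0,t_1]$. The equation for $q$, read at each point $x$, now gives
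$$\limsup_{j\to\infty}\|q_j(t_1)-q^*(t_1)\|\leq2C_2e^{-\alpha t_1}<r_0.$$
Since the sequence was arbitrary, the lemma holds for small $r$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $\Omega$ be any bounded smooth domain, $N>0$ and $k=2$. There exist $d_S,d_1,d_2>0$, positive functions $\gamma_1,\gamma_2\in C^\infty(\overline\Omega)$ and constants $\cR_1>\cR_2>1$ such that \eqref{SIS}, with $\beta_i=\cR_i\gamma_i$, has a positive nonconstant time-periodic solution of total population $N$ which is linearly stable. In particular,
$$\liminf_{t\to\infty}\min_{\overline\Omega}I_i(\cdot,t)>0\qquad(i=1,2)$$
for all initial data in a nonempty open set of positive functions in $C(\overline\Omega)^3$.
\end{theorem}

\begin{proof}
We show that the parameters \eqref{par} have this property for all small $\ep$.

\smallskip
\emph{Step 1: existence.} Put $C_3=C_0e^{C_0}(1+C_1+C_2+\Gamma_0)$. By Lemma \ref{lem-weak} we can fix a large integer $l$ with two properties. First, $C_0C_3e^{-\alpha(lT-2)}\leq1$. Second, every solution of \eqref{L}--\eqref{LF} starting in $\{z_0\}\times\mathcal B_r$ has $z'>0$ on $[lT-h,lT+h]$ and reaches $z=z_0$ at an interior point of this interval, at which $|q-q^*(0)|_w\leq r/2$. Let
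\begin{align*}
\mathcal K_\ep=\{U\in\mathcal X_\ep:\ &z=z_0,\ \|y\|\leq C_1,\\
&\|q\|+\|v\|\leq C_2,\ |q-q^*(0)|_w\leq r\}.
\end{align*}
This set is closed, bounded and convex. It contains $(z_0,0,0,e^{s\Delta}q^*(0))$ for small $s>0$.

Take any sequence $\ep\to0$ and solutions $U^\ep$ of \eqref{full}--\eqref{fullF} with $U^\ep(0)\in\mathcal K_\ep$. Let $t_0=lT+h$. By \eqref{est1} and a continuity argument, for small $\ep$ we have $\|g_1\|+\|g_2\|\leq\Gamma_0$ and
$$\|U^\ep(t)\|\leq C_0e^{C_0t}(1+C_1+C_2+\Gamma_0)$$
as long as $t\leq t_0$ and $z^\ep$ remains in $J$. In particular $(z^\ep)'$ is bounded there. By Lemma \ref{lem-lim}, a subsequence converges to a solution of \eqref{L}--\eqref{LF} starting in $\{z_0\}\times\mathcal B_r$. The $z$-component of this limit stays away from the endpoints of $J$, so $z^\ep$ cannot leave $J$ before time $t_0$.

Hence, for small $\ep$, we have $\|y^\ep\|\leq C_1$ on $[1,t_0]$ and $(z^\ep)'>0$ on $[lT-h,lT+h]$. There is a unique time in the interior of the latter interval at which $z^\ep=z_0$, and at that time $|q^\ep-q^*(0)|_w\leq r$. At the same time, \eqref{est2} applied from $t=1$ gives
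$$\|q^\ep\|+\|v^\ep\|\leq C_0C_3e^{-\alpha(lT-2)}+C_0(C_1+\Gamma_0)\leq C_2.$$

Since the sequence was arbitrary, for all small $\ep$ this transversal return defines a continuous map $\Pi_\ep:\mathcal K_\ep\to\mathcal K_\ep$. It is compact by parabolic smoothing, and so it has a fixed point by Schauder's theorem. From now on $U^\ep$ denotes the corresponding periodic solution and $T^\ep$ its return time. This solution is nonconstant and bounded uniformly in $\ep$, with $z^\ep\in J$. Therefore $S$, $I_1$ and $I_2$ are positive for small $\ep$.

Every limit of $U^\ep$ in the sense of Lemma \ref{lem-lim} is a periodic solution starting in $\{z_0\}\times\mathcal B_r$. By Lemma \ref{lem-weak} it equals $(z^*,q^*)(\cdot+t_*)$, and $z^*(t_*)=z_0$ forces $t_*=0$. Thus, locally uniformly in $t\in\R$,
\begin{equation}\label{conv}
z^\ep\to z^*,\qquad y^\ep\to y^*,\qquad q^\ep\rightharpoonup q^*,\qquad\mbox{and}\qquad T^\ep\to lT.
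\end{equation}

\smallskip
\emph{Step 2: limits of the linearized problem.} A solution $W=(\tilde z,\tilde v,\tilde y,\tilde q)$ of the linearization about $U^\ep$ satisfies \eqref{full}, \eqref{linF} with $Z=z^\ep$ and
$$g_1=b_1^\ep\tilde z\,(\delta+q^\ep-y^\ep)+O(\ep\|W\|),\qquad g_2=-b_2^\ep\tilde z\,(q^\ep-y^\ep)+O(\ep\|W\|).$$
We allow complex solutions, applying the lemmas to real and imaginary parts. Suppose that $W^\ep$ are such solutions on $(-\infty,0]$, with values in the complexification of $\mathcal X_\ep$, and that
\begin{equation}\label{norm}
\max_{[-T^\ep,0]}\|W^\ep\|=1,\qquad\|W^\ep(t)\|\leq C(1+|t|).
\end{equation}
By \eqref{conv} and Lemma \ref{lem-lim}, a subsequence converges to a solution $(\tilde z,\tilde q)$ of the linearization of \eqref{L}--\eqref{LF} about $(z^*,q^*)$.

This limit is not zero. Otherwise $\tilde z^\ep$, $\tilde y^\ep$ and $g_i^\ep$ would tend to zero locally uniformly. Then \eqref{est2}, applied from a time $-t_2<-lT$, would give
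$$1=\limsup_{\ep\to0}\max_{[-T^\ep,0]}\|W^\ep\|\leq C(1+t_2)e^{-\alpha(t_2-lT)},$$
which is false for large $t_2$.

\smallskip
\emph{Step 3: stability.} The periodic functions $V^\ep=(U^\ep)'/\max_t\|(U^\ep)'\|$ solve the linearized problem and satisfy \eqref{norm}. Every limit $V$ is a nonzero $lT$-periodic solution of the limiting linearization. By Proposition \ref{prop-L}, it is a nonzero multiple of $(z^*,q^*)'$. In particular, the first component of $V^\ep(0)$ stays away from zero.

The map $\Pi_\ep$ extends smoothly to a neighborhood of its fixed point in the hyperplane $\{z=z_0\}$ of $\mathcal X_\ep$, and its derivative there is compact. Suppose that, along a sequence $\ep\to0$, this derivative has an eigenvalue $\lambda^\ep$ with $|\lambda^\ep|\geq1$. Let $W^\ep$ be the solution of the linearized problem on $[-T^\ep,0]$ that starts at an eigenvector, normalized as in \eqref{norm}. Then $\tilde z^\ep(-T^\ep)=0$, and for some $c^\ep\in\mathbb C$ the identity
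\begin{equation}\label{floq}
W^\ep(t)=\frac1{\lambda^\ep}\big(W^\ep(t+T^\ep)-c^\ep V^\ep(t)\big)
\end{equation}
holds at $t=-T^\ep$. Its first component shows that $c^\ep$ is bounded. We use \eqref{floq} to extend $W^\ep$ to a solution on $(-\infty,0]$, and this extension satisfies \eqref{norm}.

By Step 2, a subsequence has a nonzero limit $W$. The first component of $W(-lT)$ vanishes, and
$$W(-lT)=\omega\big(W(0)-cV(0)\big)\quad\mbox{for some }c,\omega\in\mathbb C\mbox{ with }|\omega|\leq1.$$
The monodromy operator of $(z^*,q^*)$ has spectral radius less than $1$ on the quotient by $V(0)$. Hence $W(-lT)$ is a multiple of $V(0)$. As its first component vanishes, $W(-lT)=0$, and so $W\equiv0$. This contradiction proves that $U^\ep$ is linearly stable for small $\ep$.

Finally, any initial value near the orbit is a multiple, by a factor near $1$, of an initial value near the orbit with total population $N$. Its solution converges to the same multiple of the orbit. This gives the last assertion.
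\end{proof}

\begin{remark}\rm
Since the orbit is linearly stable, it persists under small changes of all the coefficients. In our example the reproduction numbers are close to $1$ and to each other, the diffusion rates are widely separated, and $\gamma_1/\gamma_2$ varies strongly in space. Theorem \ref{thm-excl} shows that some disparity between the recovery rates is necessary. We do not know for which pairs $\cR_1>\cR_2>1$ coexistence is possible.
\end{remark}

\section{The Model with Three or More Strains}

At the equilibrium \eqref{E1} the susceptible fraction equals $1/\cR_1$ everywhere, so any strain with a larger reproduction number can invade. Along the cycle of Theorem \ref{thm-main}, the time average of this fraction drops below $1/\cR_1$ in part of the habitat. A better strain that is transmitted mainly there cannot invade.

\begin{theorem}\label{thm-ext}
Let $\Omega$ be any bounded smooth domain and $k\geq3$. There exist positive diffusion rates, positive functions $\gamma_i\in C^\infty(\overline\Omega)$ and constants
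$$\cR_k>\dots>\cR_3>\cR_1>\cR_2>1$$
such that \eqref{SIS}, with $\beta_i=\cR_i\gamma_i$, has the following property. For all initial data in a nonempty open set of positive functions in $C(\overline\Omega)^{k+1}$, the densities $I_3,\dots,I_k$ tend to zero exponentially, while $(S,I_1,I_2)$ converges to a positive periodic orbit.
\end{theorem}

\begin{proof}
Take the parameters \eqref{par} for the first two strains, and let $s=S/(S+I)$ along the periodic solution of Theorem \ref{thm-main}. We have
$$\cR_1s-1=\ep^2\big(\delta+q^\ep-y^\ep+O(\ep)\big).$$
By \eqref{conv} and Proposition \ref{prop-L}(b), we can fix $\ep$ so small that $\overline{\av{\cR_1s-1}_{A_1}}<0$. Choose a positive smooth function $\gamma$ close to $1_{A_1}$ in $L^1(\Omega)$, and numbers $\cR_k>\dots>\cR_3>\cR_1$ close to $\cR_1$, such that
$$-2c_i:=\overline{\av{\gamma(\cR_is-1)}}<0\qquad(3\leq i\leq k).$$
Let $d_3,\dots,d_k>0$ be arbitrary. The equation
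$$\partial_t\chi_i-d_i\Delta\chi_i=\gamma(\cR_is-1)+2c_i$$
has a $T^\ep$-periodic solution, because its right side has zero mean in space and time. Set $\gamma_i=\kappa\gamma$ and $u_i=e^{\kappa(\chi_i-c_it)}$. For small $\kappa>0$,
$$\partial_tu_i-d_i\Delta u_i-\gamma_i(\cR_is-1)u_i=\kappa\big(c_i-\kappa d_i|\nabla\chi_i|^2\big)u_i\geq0.$$
By comparison, the period map of
\begin{equation}\label{inv}
\partial_tI_i=d_i\Delta I_i+\gamma_i(\cR_is-1)I_i
\end{equation}
has spectral radius at most $e^{-\kappa c_iT^\ep}<1$.

Now regard $(S,I_1,I_2,0,\dots,0)$ as a periodic solution of the $k$-strain system. The reaction terms are smooth near it, since $S+I>0$. The derivative of its Poincar\'e map leaves the subspace $\{I_3=\dots=I_k=0\}$ invariant, and it has spectral radius less than $1$ there by Theorem \ref{thm-main}. On the quotient it acts by the period maps of \eqref{inv}. The orbit is therefore linearly stable in the $k$-strain system. As at the end of the proof of Theorem \ref{thm-main}, every solution with positive initial data close to the orbit converges exponentially to a positive multiple of it.
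\end{proof}

\end{document}
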